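# A short proof of asymptotic normality of the pseudolikelihood estimator for infinite-range Gibbs point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the central limit theorem of Coeurjolly and Lavancier for the pseudolikelihood estimator of pairwise Gibbs processes of infinite range. One integration by parts gives a differential equation for the characteristic function of the untruncated score, and the ergodic theorem identifies its coefficient. Truncation then costs only a first-moment bound. The proof does not need the hypothesis $\gamma>2d$ on the decay exponent of the potential. It works for $\gamma>3d/2$, and this threshold is sharp.

## 1. The result

### Setting

We use the setting of [CL]. Let $\Theta\subset\mathbb R^p$ be open and bounded, and let $g=(0,g_2,\dots,g_p)^\top$ be an even measurable function on $\mathbb R^d$. For a point configuration $x$, put
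$$
t(u,x)=e_1+\sum_{v\in x}g(v-u),\qquad \lambda_\theta(u,x)=e^{-\theta^\top t(u,x)},\qquad \Phi_\theta=\theta^\top g .
$$
Hard cores ($g_2=+\infty$, with $\theta_2>0$ on $\Theta$) are allowed. A product with a vanishing factor $\lambda_\theta$ or $e^{-\Phi_\theta}$ is then read as $0$.

Fix $\theta^\star\in\Theta$ and write $\lambda=\lambda_{\theta^\star}$ and $\Phi=\Phi_{\theta^\star}$. Let $X$ be a stationary tempered Gibbs process with conditional intensity $\lambda$ and law $P$. An omitted configuration argument means $X$, as in $t(u)=t(u,X)$. The positive constants $c,C$ do not depend on $n$ or on any point or set.

The process is observed in a window $W_n$. Given $\alpha_n>0$ and $R_n\in(0,\infty]$, put
$$
\Lambda_n=\{u:B(u,\alpha_n)\subset W_n\},\qquad X^u=X\cap W_n\cap B(u,R_n),\qquad r_n=\min(\alpha_n,R_n).
$$
The log-pseudolikelihood is
$$
\ell_n(\theta)=\sum_{u\in X\cap\Lambda_n}\log\lambda_\theta(u,X^u\setminus u)-\int_{\Lambda_n}\lambda_\theta(u,X^u)\,du .
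$$
Let $s_n=\nabla\ell_n(\theta^\star)$ be the score. Let $\hat\theta_n$ be a maximiser of $\ell_n$ over $\Theta$, defined arbitrarily if there is none. We assume the following.

* **(A)** There are $\gamma,\gamma_1>d$ and $r_0>0$ such that $|g(v)|\le C|v|^{-\gamma}$ for $|v|\ge r_0$, and $\Phi(v)\ge c|v|^{-\gamma_1}$ near $0$. Each $\Phi_\theta$, $\theta\in\Theta$, is bounded below.
* **(W)** The sets $W_n$ are convex and compact, and increase to $\mathbb R^d$.
* **(R)** $|W_n|^{1/2}\,r_n^{\,d-\gamma}\to0$.

These follow from the assumptions $[\Phi]$, $[g]$, $[W_n]$ and $(\alpha_n,R_n)\in\mathcal D$ of [CL], where $\gamma$ is called $\gamma_2$. Define the symmetric matrices
$$
U=E[t(0)t(0)^\top\lambda(0)],
$$
$$
\Sigma=U+\int E\Big[\lambda(0)\lambda(v)\Big\{t(0)t(v)^\top\big(1-e^{-\Phi(v)}\big)+g(v)g(v)^\top e^{-\Phi(v)}\Big\}\Big]dv .
$$
Write $U_Q$ and $\Sigma_Q$ for the same matrices computed under another Gibbs measure $Q$.

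**Theorem.** *Assume (A), (W) and (R).*

**(a)** *If $P$ is ergodic and $|\Lambda_n|/|W_n|\to1$, then*
$$
|W_n|^{-1/2}s_n\Rightarrow N(0,\Sigma). \tag{1}
$$
*If moreover $\Sigma$ is positive definite, then*
$$
|W_n|^{1/2}(\hat\theta_n-\theta^\star)\Rightarrow N(0,U^{-1}\Sigma U^{-1}). \tag{2}
$$

**(b)** *In general, let $P=\int Q\,\pi(dQ)$ be the ergodic decomposition, and take any subsequence along which $|\Lambda_n|/|W_n|\to\kappa\in[0,1]$. Then (1) holds with limit $\int N(0,\kappa\Sigma_Q)\,\pi(dQ)$. If $\Sigma$ is positive definite and $\kappa>0$, then (2) holds with limit $\int N(0,\kappa^{-1}U_Q^{-1}\Sigma_QU_Q^{-1})\,\pi(dQ)$.*

### Relation to the statement in [CL]

Theorem 3.3 of [CL] asserts (1) and (2) when $\gamma>2d$ and $\Sigma$ is positive definite. It does not state the two provisos of part (a), and both points need attention.

*Windows.* The proof of [CL, Lemma 3.2] uses $|\Lambda_n|/|W_n|\to1$. For cubes or balls this follows from their condition $\alpha_n=o(|W_n|^{1/d})$, but for thin windows it does not. Take $d=2$, $\gamma=6$, $W_n=[-n^5,n^5]\times[-n,n]$ and $\alpha_n=R_n=n^2$. Then $(\alpha_n,R_n)\in\mathcal D$, yet $\Lambda_n$ is empty and $s_n=0$ for $n\ge2$.

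*Ergodicity.* The proof of [CL, Theorem A.1] replaces a conditional expectation by an unconditional one. That theorem fails for $Z_j=\eta\varepsilon_j$, where the $\varepsilon_j$ are independent fair signs and $\eta$ is independent of them and uniform on $\{1,2\}$. The limit there is a Gaussian mixture.

Part (b) uses neither proviso and gives the actual limit. It therefore yields the conclusion of [CL] in every case in which that conclusion is true. In particular, for positive definite $\Sigma$, (1) holds if and only if $|\Lambda_n|/|W_n|\to1$ and $\Sigma_Q=\Sigma$ for $\pi$-almost every $Q$ (Section 5). Whether a given potential has phases with different $\Sigma_Q$ is a question about phase transitions, which we do not address.

### Previous work and what is new

For finite-range models, asymptotic normality is proved in [JK, BCD, CD] using central limit theorems for conditionally centred lattice fields; see also [CJ]. For infinite range, the only argument I know is that of [CL]. It uses:

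* a partition of space into cubes;
* a new central limit theorem for triangular arrays;
* covariance estimates between cubes, and moments of all orders of their scores;
* a comparison between truncations;
* a separate proof of consistency.

Two recent papers treat neighbouring problems. Deb [D] obtains Gaussian mixture limits for bounded conditionally centred statistics by the method of moments. Hirsch, Otto and Svane [HOS] prove normal approximation for pair-potential Gibbs processes in regimes where the Gibbs measure is unique.

The proof below needs none of the five steps listed. It does not truncate to make the score local, but proves the limit theorem directly for the untruncated score. This also removes the hypothesis $\gamma>2d$. For $W_n=[-n,n]^d$ and any $\gamma>3d/2$, part (a) applies to $\alpha_n=R_n=n^b$ with $d/(2\gamma-2d)<b<1$. This includes the Lennard-Jones model in dimension three. Section 6 shows that (1) and (2) can fail for every $\gamma\in(d,3d/2]$. Together these results answer the question left open in [CL] for $d<\gamma<2d$.

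The tools are classical. The differential equation for the characteristic function is the Stein–Tikhomirov method [Ti], which Nualart and Ortiz-Latorre [NO] combined with integration by parts on Wiener space. Integration by parts was used for normal approximation on Poisson space in [PSTU]. Torrisi [To] extended that approach to processes with a conditional intensity, with applications to inhibitory finite-range Gibbs models. The passage from score to estimator is the convexity argument of [HP].

### Standard facts used

We cite only background facts, each of which [CL] also uses in some form.

**GNZ formula** [G, NZ]. For measurable $F\ge0$, and for complex $F$ under absolute convergence,
$$
E\sum_{u\in X}F(u,X\setminus u)=\int E[F(u,X)\lambda(u)]\,du .
$$

**Ruelle's bound** [R, §§1, 5]; see also [KLR, Theorem 2.2]. Under (A), the correlation functions of a tempered Gibbs measure satisfy $\rho_m\le\xi^m$ for some $\xi$ and all $m$. Expanding the product gives, for $q\ge0$,
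$$
E\prod_{v\in X}(1+q(v))\le\exp\Big(\xi\int q\Big).
$$

**Mean ergodic theorem** [EW, Chapter 8]. Call bounded Borel sets $A_n$ a *Følner sequence* if $|A_n|\to\infty$ and $|A_n\setminus(A_n-w)|=o(|A_n|)$ for every $w$. For such a sequence, ergodic $P$ and $G\in L^1(P)$, we have $|A_n|^{-1}\int_{A_n}G(X-u)\,du\to EG(X)$ in $L^1$.

**Ergodic decomposition** [P]. A stationary tempered Gibbs measure is a mixture of ergodic ones with the same conditional intensity. This is needed only for part (b).

## 2. A dominating field

Write $D_vG(x)=G(x\cup v)-G(x)$, and put
$$
\psi(v)=(1+|v|)^{-\gamma},\qquad T(u,x)=1+\sum_{v\in x}|g(v-u)|,\qquad F_1=t\lambda,\qquad F_2=tt^\top\lambda .
$$
Then $\psi$ is integrable and $|t|\le T$.

**Lemma 1.** *There are $\delta,K>0$ such that the stationary field*
$$
M(u)=K\exp\Big(K\sum_{v\in X}\psi(v-u)\Big)
$$
*has finite moments of all orders and satisfies, for all $y\subset X$, distinct $u,v\notin y$ and $|\theta-\theta^\star|\le\delta$,*
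$$
T(u,y)^3\lambda_\theta(u,y)\le M(u), \tag{3}
$$
$$
|D_vF_1(u,y)|+|D_vF_2(u,y)|+|g(v-u)|\,|F_1(u,y\cup v)|\le C\psi(v-u)M(u). \tag{4}
$$

*Proof.* For any $K$, the $m$-th moment is finite by Ruelle's bound with $q=e^{mK\psi}-1$.

Choose $\delta$ so that the $2^p$ points $\theta^\star+2\delta(\pm1,\dots,\pm1)$ lie in $\Theta$. At each of them, (A) gives $\Phi_\theta\ge-C\psi$. Taking the signs opposite to those of $g(v)$ yields
$$
2\delta|g|\le\Phi+C\psi. \tag{5}
$$
(A similar perturbation of $\Phi$ appears in [CL, Lemma B.2].) For $|\theta-\theta^\star|\le\delta$ it follows that $\Phi_\theta\ge\delta|g|-C\psi$. Hence
$$
\lambda_\theta(u,y)\le Ce^{-\delta T(u,y)}\exp\Big(C\sum_{v\in X}\psi(v-u)\Big).
$$
This gives (3), because $T^3e^{-\delta T}$ is bounded.

Next,
$$
|1-e^{-\Phi}|+(|g|+|g|^2)e^{-\Phi}\le C\psi ,
$$
since the left side is bounded by (5) and is $O(|v|^{-\gamma})$ at infinity. Adding $v$ to $y$ replaces $t$ by $t+g(v-u)$ and $\lambda$ by $\lambda e^{-\Phi(v-u)}$. So the left side of (4) is at most $C\psi(v-u)T(u,y)^2\lambda(u,y)$, and (3) finishes the proof. ∎

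## 3. The untruncated score

For a bounded Borel set $\Lambda$, let
$$
S_\Lambda=\sum_{u\in X\cap\Lambda}t(u,X\setminus u)-\int_\Lambda t(u)\lambda(u)\,du .
$$

**Proposition 2.** *Assume (A). If $P$ is ergodic and $\Lambda$ runs through a Følner sequence, then $|\Lambda|^{-1/2}S_\Lambda\Rightarrow N(0,\Sigma)$.*

*Proof.* Fix a unit vector $a$, and put
$$
h=a^\top t,\quad k=a^\top g,\quad f=h\lambda,\quad I=a^\top S_\Lambda,\quad V=|\Lambda|,\quad \sigma^2=a^\top\Sigma a .
$$
By the Cramér–Wold device, it suffices to show that $\varphi(\tau)=Ee^{i\tau I/\sqrt V}$ tends to $e^{-\sigma^2\tau^2/2}$.

**Step 1: integration by parts.** By (3) and GNZ, $I$ is integrable. For bounded $G$, apply GNZ to $1_\Lambda(u)h(u,x)G(x\cup u)$. This gives
$$
E[I\,G(X)]=E\int_\Lambda f(u)\,D_uG(X)\,du .
$$
For $u\in\Lambda$, the definition of $I$ shows that $D_uI=Y_\Lambda(u)$, where
$$
Y_A(u)=h(u)+\sum_{v\in X\cap A}k(v-u)-\int_AD_uf(v)\,dv .
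$$
Taking $G=e^{i\tau I/\sqrt V}$, we obtain
$$
\varphi'(\tau)=\frac{i}{\sqrt V}\,E\Big[e^{i\tau I/\sqrt V}\int_\Lambda f(u)\big(e^{i\tau Y_\Lambda(u)/\sqrt V}-1\big)\,du\Big]. \tag{6}
$$

By (4), $|Y_A(u)|\le2T(u)+C\int\psi(v-u)M(v)\,dv$ for every Borel set $A$. Since $|f|\le T\lambda$, the bound (3) and Hölder's inequality give
$$
E\big[|f(u)|\,(1+Y_A(u)^2)\big]\le C. \tag{7}
$$
Using $|e^{iz}-1-iz|\le z^2/2$ in (6), we conclude that
$$
|\varphi'(\tau)+\sigma^2\tau\varphi(\tau)|\le|\tau|\,E\Big|\frac1V\int_\Lambda f(u)Y_\Lambda(u)\,du-\sigma^2\Big|+\frac{C\tau^2}{\sqrt V}. \tag{8}
$$

**Step 2: the average converges.** Let $Y=Y_{\mathbb R^d}$. The field $fY$ is stationary, and it is integrable by (7). By GNZ and Lemma 1,
$$
\begin{aligned}
E|f(u)(Y(u)-Y_\Lambda(u))|
&\le\int_{\Lambda^c}E\big[\,|k(v-u)f(u,X\cup v)|\lambda(v)+|f(u)D_uf(v)|\,\big]dv\\
&\le C\int_{\Lambda^c}\psi(v-u)\,E[M(u)M(v)]\,dv .
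\end{aligned}
$$
The average of this over $u\in\Lambda$ is at most
$$
C\int\psi(w)\,\frac{|\Lambda\setminus(\Lambda-w)|}{V}\,dw ,
$$
which tends to $0$ by dominated convergence. The ergodic theorem now shows that $V^{-1}\int_\Lambda fY_\Lambda\to E[f(0)Y(0)]$ in $L^1$.

**Step 3: the limit is $\sigma^2$.** By GNZ again,
$$
E[f(0)Y(0)]=a^\top Ua+\int E\big[k(v)f(0,X\cup v)\lambda(v)-f(0)D_0f(v)\big]\,dv .
$$
With $k=k(v)$ and $\Phi=\Phi(v)$, the last bracket equals $\lambda(0)\lambda(v)$ times
$$
k\,(h(0)+k)e^{-\Phi}-h(0)\big\{(h(v)+k)e^{-\Phi}-h(v)\big\}=k^2e^{-\Phi}+h(0)h(v)(1-e^{-\Phi}).
$$
Hence, without using ergodicity,
$$
E[f(0)Y(0)]=a^\top\Sigma a=\sigma^2. \tag{9}
$$

So the right side of (8) tends to $0$, locally uniformly in $\tau$. The same is then true of the derivative of $e^{\sigma^2\tau^2/2}\varphi(\tau)$. Since $\varphi(0)=1$, we get $\varphi(\tau)\to e^{-\sigma^2\tau^2/2}$. ∎

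## 4. Proof of part (a)

Let $P$ be ergodic, write $V=|\Lambda_n|$, and suppose that $V/|W_n|\to\kappa>0$. We prove (1) and (2) with $V$ in place of $|W_n|$. Part (a) is the case $\kappa=1$.

**The sets $\Lambda_n$ are Følner.** Fix $w$ and $\varepsilon\in(0,1)$. For large $n$, the convex set $W_n$ contains $0$ and $w/\varepsilon$, so $(1-\varepsilon)W_n\subset W_n\cap(W_n-w)$. Thus $(W_n)$ is Følner.

For convex $A$, a line parallel to $w$ that meets $A$ in length $L$ meets $A\setminus(A-w)$ in length $\min(L,|w|)$. Since $\Lambda_n$ is a convex subset of $W_n$,
$$
|\Lambda_n\setminus(\Lambda_n-w)|\le|W_n\setminus(W_n-w)|=o(V).
$$

**Truncation.** By (R), $r_n\ge r_0$ for large $n$. For $u\in\Lambda_n$, all points of $X\setminus X^u$ lie at distance at least $r_n$ from $u$. Add them to $X^u$ one at a time; we may pass to the limit because $\sum_{v\in X}\psi(v-u)<\infty$. By (4) and (A),
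$$
\sum_{j=1}^2|F_j(u,X^u)-F_j(u)|+\lambda(u)\,|t(u,X^u)-t(u)|\le CM(u)\sum_{v\in X,\ |v-u|\ge r_n}\psi(v-u).
$$
Adding a point multiplies $M(u)$ by at most $e^K$. So, by GNZ, the right side has expectation at most
$$
C\int_{|v-u|\ge r_n}\psi(v-u)\,E[M(u)M(v)]\,dv\le Cr_n^{d-\gamma}.
$$

By (3) we may differentiate $\ell_n$ under the integral sign. This gives
$$
s_n=\int_{\Lambda_n}F_1(u,X^u)\,du-\sum_{u\in X\cap\Lambda_n}t(u,X^u\setminus u),\qquad H_n:=-\nabla^2\ell_n(\theta^\star)=\int_{\Lambda_n}F_2(u,X^u)\,du .
$$
Compare these with their untruncated versions, using GNZ for the sum:
$$
E|s_n+S_{\Lambda_n}|+E\Big|H_n-\int_{\Lambda_n}F_2(u)\,du\Big|\le CVr_n^{d-\gamma}. \tag{10}
$$
By (R), the right side is $o(\sqrt V)$. Proposition 2 therefore gives $s_n/\sqrt V\Rightarrow N(0,\Sigma)$, which is (1). The ergodic theorem gives $H_n/V\to U$ in $L^1$.

**The estimator.** Let $\Sigma$ be positive definite. Then so is $U$: if $a^\top Ua=0$, then $f(0)=0$ almost surely, and $a^\top\Sigma a=0$ by (9). From here on we use only that $U$ is positive definite.

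By (3), the third derivatives of $\ell_n$ on $B(\theta^\star,\delta)$ are bounded by $\int_{\Lambda_n}M=O_P(V)$. Put $z_n=U^{-1}s_n/\sqrt V$, a tight sequence. Taylor's formula gives, uniformly for $z$ in bounded sets,
$$
\ell_n(\theta^\star+z/\sqrt V)-\ell_n(\theta^\star)=\tfrac12z_n^\top Uz_n-\tfrac12(z-z_n)^\top U(z-z_n)+o_P(1).
$$

Fix $\varepsilon>0$. With probability tending to one, the ball $|z-z_n|\le\varepsilon$ corresponds to parameters in $\Theta$, and the left side is larger at $z_n$ than anywhere on the boundary of this ball. The function $\ell_n$ is concave, being a linear function minus an integral of exponentials. On this event it therefore has a maximiser over $\Theta$, and every maximiser corresponds to a point of the ball. Thus $\sqrt V(\hat\theta_n-\theta^\star)-z_n\to0$ in probability, which gives (2). ∎

## 5. Proof of part (b)

Let $\kappa>0$. Apply Section 4 under each ergodic component $Q$, and integrate over $\pi$ by dominated convergence. For the estimator we must check that $U_Q$ is positive definite whenever $\Sigma$ is.

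Suppose that $a^\top U_Qa=0$ for a unit vector $a$. Then $f(0)=0$ $Q$-almost surely, and GNZ gives
$$
0=E_Q\sum_{v\in X}|f(0,X)|=\int|k(v)|e^{-\Phi(v)}E_Q[\lambda(0)\lambda(v)]\,dv .
$$
The last expectation is positive, even with hard cores, because any ball is empty with positive probability. So $ke^{-\Phi}=0$ almost everywhere. A stationary process almost surely has no point in a given null set, so $f(0)=a_1\lambda(0)$ almost surely under both $Q$ and $P$. Under $Q$ this forces $a_1=0$. Then (9) under $P$ gives $a^\top\Sigma a=0$, a contradiction.

Now let $\kappa=0$. For any $\Lambda$, (6) and (7) give $|\varphi'(\tau)|\le C|\tau|$, and hence $|1-Ee^{i\tau I}|\le C\tau^2|\Lambda|$. So $|W_n|^{-1/2}S_{\Lambda_n}\to0$ in probability. The bound (10) uses neither ergodicity nor $\kappa>0$, so the same holds for $s_n$. ∎

This also gives the criterion stated in Section 1. By (9), $\Sigma=\int\Sigma_Q\,\pi(dQ)$. Jensen's inequality then yields
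$$
\int e^{-\kappa a^\top\Sigma_Qa/2}\,\pi(dQ)\ge e^{-\kappa a^\top\Sigma a/2}\ge e^{-a^\top\Sigma a/2}.
$$
For positive definite $\Sigma$, equality holds throughout for all $a\in\mathbb R^p$ exactly when $\kappa=1$ and $\Sigma_Q=\Sigma$ for $\pi$-almost every $Q$.

## 6. The exponent $3d/2$ is sharp

This section is not needed for the Theorem.

**Proposition 3.** *Let $p=2$, $\Theta\subset\mathbb R\times(0,\infty)$ and $g_2(v)=|v|^{-\gamma}$, with $d<\gamma\le3d/2$. Let $P$ be ergodic, $W_n=[-n,n]^d$, $\alpha_n=o(n)$ and $r_n\to\infty$. Then neither $|W_n|^{-1/2}s_n$ nor $|W_n|^{1/2}(\hat\theta_n-\theta^\star)$ has a centred Gaussian limit. In the second assertion we assume that a maximiser exists with probability tending to one.*

*Proof.* Let $N_n$ be the number of points of $X$ in $W_{2n}\setminus W_n$. These points are missing from every $X^u$, and $\Phi\ge0$. Since $t_1=1$ and $e^z-1\ge z$, the first coordinates satisfy
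$$
(s_n+S_{\Lambda_n})_1=\int_{\Lambda_n}\big(\lambda(u,X^u)-\lambda(u)\big)\,du\ge c\,n^{-\gamma}N_n\int_{\Lambda_n}\lambda(u)\,du .
$$
By ergodicity, $n^{-d}N_n$ and $n^{-d}\int_{\Lambda_n}\lambda$ converge in probability to positive constants. Also $2d-\gamma\ge d/2$. So there is $b>0$ such that, with probability tending to one,
$$
|W_n|^{-1/2}(s_n)_1\ge2b-|W_n|^{-1/2}(S_{\Lambda_n})_1 .
$$
Proposition 2 now gives $\liminf P\big(|W_n|^{-1/2}(s_n)_1\ge b\big)>1/2$. This excludes a centred Gaussian limit for the score.

Suppose the normalised estimator had such a limit. Since $r_n\to\infty$, (10) still gives $H_n/V\to U$. Expanding $\nabla\ell_n(\hat\theta_n)=0$ around $\theta^\star$, with the same bound on third derivatives, yields
$$
s_n/\sqrt V=U\sqrt V(\hat\theta_n-\theta^\star)+o_P(1).
$$
The score would then have a centred Gaussian limit, a contradiction. ∎
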